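\documentclass[a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\HH{\mathbb{H}}
\def\SO{\mathrm{SO}}
\def\vep{\varepsilon}
\newcommand{\Int}{\mathop{\mathrm{Int}}\nolimits}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{{\rm Remark}}

\numberwithin{equation}{section}

\begin{document}

\title[Tame fold maps of non-orientable $4$-manifolds]
{A direct construction of tame fold maps of non-orientable $4$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sadykov, Saeki and Sakuma proved that a closed connected non-orientable
$4$-manifold admits a tame fold map into $\R^3$ exactly when its
classes $W_3$ and $w_4$ vanish. We give a short proof that uses neither
the Eliashberg--Ando $h$-principle nor Postnikov invariants.
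The map is written down near a surface dual to $w_2$ and extended to the
complement of a point by the submersion theorem for open manifolds.
The remaining hole is filled by an explicit zigzag.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Which closed manifolds can be mapped into $\R^p$ with no singularities
other than folds? In the early 1970s Eliashberg \cite{E1,E2} reduced this
question to homotopy theory by means of his surgery of singularities.
Building on that work, Ando \cite{Ando} showed that a manifold $M$ with
$\dim M\ge p\ge 2$ admits a \emph{tame} fold map into $\R^p$ (see
\S\ref{open}) whenever $TM\oplus\vep$ has $p$ everywhere independent
sections.

For closed orientable $4$-manifolds and $p=3$ the question was answered
by Saeki \cite{Sae2} and, independently, by Sadykov \cite{Sad}.
Sadykov, Saeki and Sakuma \cite[Theorem~5.1]{SSS} then settled the tame
case for a closed connected non-orientable $4$-manifold $M$: a tame fold
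map $M\to\R^3$ exists if and only if the twisted Whitney class $W_3(M)$
and the Stiefel--Whitney class $w_4(M)$ are both zero. They gave two
proofs. One determines a secondary Postnikov invariant together with its
indeterminacy. The other \cite[Remark~5.3]{SSS} shows that $TM$ is
stably isomorphic to a plane bundle. In both, the fold map itself is
supplied by Ando's theorem, which rests on Gromov's theorem for open
manifolds, on Eliashberg's surgery, and on a long analysis of sections of
the $2$-jet bundle.

The purpose of this paper is to prove the same theorem
(Theorem~\ref{main}) directly. Of the three ingredients just listed we
keep only the first, and only for submersions, where it goes back to
Phillips. It says nothing about closed manifolds or about singular
points. The gap is bridged by one observation (Lemma~\ref{position}):
adding a sawtooth function to the equation of a $3$-sphere makes a given
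submersion restrict to a fold map on that sphere. Pleating along such
spheres then creates only fold points. The secondary obstruction is
removed by carrying a singular point of a frame field around an
orientation-reversing loop. For a reader who grants Ando's theorem, this
last device alone proves the existence statement in one paragraph
(Remark~\ref{short}).

Several ideas are borrowed. Replacing a regular homotopy by pleats along
parallel hypersurfaces is due to Po\'enaru \cite{Po} in the
equidimensional case (see also \cite[\S2.1]{G2}). Doubling a submersion
along a hypersurface is a construction of Levine, treated in general by
Iwakura \cite[\S3]{Iw}. General results on isotopies that simplify
tangencies with a foliation were obtained by Eliashberg and Mishachev
\cite{EM2} by wrinkling. The plan of prescribing a fold surface first
follows \cite{Sae2}, and the pair of indices in Lemma~\ref{index} is the
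one used by Hirzebruch and Hopf \cite{HH} for oriented manifolds.
Everything we need from these sources is proved below.

The paper is organized as follows. In \S\ref{open} we recall the
definitions and the submersion theorem. In \S\ref{pleats} we extend
submersions over compact manifolds as fold maps. In \S\ref{43} we prove
the theorem.

Manifolds and maps are of class $C^\infty$, and $\vep$ denotes the
trivial line bundle.

\section{Fold maps and the submersion theorem}\label{open}

A map $f$ of an $n$-manifold into $\R^3$, $n\ge3$, is a \emph{fold map}
if near each singular point it has the form
$$(x_1,\dots,x_n)\longmapsto(x_1,x_2,\pm x_3^2\pm\dots\pm x_n^2)$$
in suitable coordinates. Its singular set $S(f)$ is then a surface on
which $f$ is an immersion. The map is \emph{tame} if this immersion has
trivial normal bundle or, equivalently, if $S(f)$ is orientable.

By a \emph{$3$-frame} on a manifold $V$ we mean a fiberwise linear
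surjection $TV\to\R^3$. A Riemannian metric identifies it with a triple
of everywhere independent vector fields. The differential of a
submersion into $\R^3$ is a $3$-frame.

\begin{theorem}[Phillips \cite{Ph}; Gromov \cite{G1}]\label{Phillips}
Let $V$ be a manifold with no compact component and with compact,
possibly empty, boundary.
\begin{itemize}
\item[\textup{(i)}] A $3$-frame on $V$ that equals $df$ near
$\partial V$ for some map $f$ is homotopic to the differential of a
submersion $V\to\R^3$ that equals $f$ near $\partial V$.
\item[\textup{(ii)}] If $\partial V=\emptyset$, two submersions
$V\to\R^3$ whose differentials are homotopic as $3$-frames are joined by
a path of submersions, continuous in the weak $C^1$ topology.
\end{itemize}
\end{theorem}

A short proof can be found in \cite{EM1}.

\section{Extending submersions as fold maps}\label{pleats}

In this section $X=S^3\times\R$, and $\rho:X\to\R$ is the projection.

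\begin{lemma}\label{position}
For every submersion $g:X\to\R^3$ there is a compactly supported
diffeomorphism $\varphi$ of $X$ such that $g\circ\varphi$ restricts to a
fold map on $N=S^3\times\{0\}$.
\end{lemma}

\begin{proof}
Let $v$ be a vector field spanning $\ker dg$. Suppose that $0$ is a
regular value of a function $h$, and that $vh$ and $v^2h=v(vh)$ have no
common zero. Then $g|_{h^{-1}(0)}$ is a fold map. Indeed, take local
coordinates $(y,t)$ with $g=y$ and $v=\partial/\partial t$. Near a
singular point the hypersurface is a graph, say $y_3=k(y_1,y_2,t)$, with
$k_t=0\ne k_{tt}$ at that point, and the Morse lemma with parameters
applies. By isotopy extension, it suffices to find such an $h$ near $N$
with zero set isotopic to $N$.

First we find a function $z$ with $vz>0$ on $N$. The equations
$h=vh=\dots=v^4h=0$ have codimension $5$ in $J^4(X,\R)$, so a generic
perturbation of $\rho$ satisfies them nowhere. Hence, after a small
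isotopy, we may assume that $N$ contains no arc of a trajectory of $v$.
Each $x\in N$ then lies inside a flow box $D^3\times[a,b]$ whose two ends
miss $N$. On this box take $t\beta(y)$, where $\beta\ge0$ is a bump
function that is positive at $x$, and cut it off near the ends, away
from $N$. Its derivative along $v$ is non-negative on $N$ and positive
at $x$. A finite sum of such functions gives $z$. We perturb $z$ so that
$z|_N$ is a Morse function whose critical points $x_i$ have distinct
values $c_i$, and rescale $v$ so that $vz=1$ near $N$.

Let $C=\{|\rho|\le\delta\}$ with $\delta>0$ small. The points of $C$
where $d\rho$ and $dz$ are dependent are the critical points of $z$ on
the spheres $\rho=\mathrm{const}$. They form arcs $\Gamma_i\ni x_i$,
parametrized by $\rho$, and the intervals $z(\Gamma_i)$ are disjoint. At
points of $\Gamma_i$ we have $d\rho=(v\rho)\,dz$. Hence $v\rho$ has a
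constant sign $e_i=\pm1$ on $\Gamma_i$, and $\rho$ has the sign of
$e_i(z-c_i)$ there.

Let $K$ exceed $|v\rho|$ and $|v^2\rho|$ on $C$. Choose
$\psi:\R\to(-\delta,\delta)$ such that
\begin{itemize}
\item[(a)] at each point, $|\psi'|>K$ or $|\psi''|>K$;
\item[(b)] $\psi(u)$ has the sign of $e_i(u-c_i)$ for $u\in z(\Gamma_i)$.
\end{itemize}
To get $\psi$, draw a fine sawtooth with slopes $\pm2K$ satisfying (b),
and round its corners sharply. Put
$$h_s=\rho+s\,\psi(z):C\to\R,\qquad 0\le s\le1 .$$
These functions do not vanish on $\partial C$. A critical point of $h_s$
must lie on some $\Gamma_i$. By (b), the only zero of $h_s$ on $\Gamma_i$
is $x_i$, and this is not a critical point, since
$e_i\,vh_s=|v\rho|+se_i\psi'(c_i)>0$ there. Thus $0$ is a regular value
of every $h_s$, and $h_1^{-1}(0)$ is isotopic to $h_0^{-1}(0)=N$.
Finally,
$$vh_1=v\rho+\psi'(z)\quad\text{and}\quad v^2h_1=v^2\rho+\psi''(z)$$
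have no common zero, by (a).
\end{proof}

\begin{lemma}\label{pleat}
If $g_t:X\to\R^3$, $0\le t\le1$, is a path of submersions, then there is
a tame fold map $X\to\R^3$ equal to $g_0$ for $\rho\le0$ and to $g_1$
for $\rho\ge1$.
\end{lemma}

\begin{proof}
Let $\lambda:[0,1]\to[0,1]$ equal $0$ near $0$ and $1$ near $1$. By
compactness, for large $m$ the maps
$$k_i=(1-\lambda(\rho))\,g_{(i-1)/m}+\lambda(\rho)\,g_{i/m},
\qquad 1\le i\le m,$$
are submersions on $S^3\times[0,1]$. The map $k_i$ ends as $g_{i/m}$ at
level $1$, whereas $k_{i+1}$ begins as $g_{i/m}$ at level $0$. We return
from level $1$ to level $0$ by a pleat.

Apply Lemma~\ref{position} inside $S^3\times(1,3)$ and
$S^3\times(-2,0)$. This gives a diffeomorphism $\varphi_i$, compactly
supported in these two sets, such that $g_{i/m}\circ\varphi_i$ restricts
to fold maps on the levels $2$ and $-1$. Let $\zeta:[0,1]\to\R$ equal
$r+1$ near $r=0$ and $r-1$ near $r=1$, and have just two critical points,
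a nondegenerate maximum with value $2$ and a nondegenerate minimum with
value $-1$. Define
$$P_i:S^3\times[0,1]\to\R^3,\qquad
P_i(x,r)=g_{i/m}\bigl(\varphi_i(x,\zeta(r))\bigr).$$
Placed end to end, $k_1,P_1,k_2,\dots,P_{m-1},k_m$ fit together smoothly.
After reparametrizing the total interval, they join $g_0|_{\rho\le0}$ to
$g_1|_{\rho\ge1}$.

It remains to examine $P_i$ near a critical point of $\zeta$. There it
has the form $(x,r)\mapsto G(x,r^2)$, where $G(x,s)$ is a submersion and
$G(\cdot,0)$ is a fold map of $S^3$. So its singular points are those of
$G(\cdot,0)$, in the sphere $r=0$. Near such a point write
$G(x,0)=(x_1,x_2,x_3^2)$, and take the first two components of $G$ as new
coordinates $x_1,x_2$. Then $G=(x_1,x_2,x_3^2+s\,b(x,s))$, and $b\ne0$
because $G$ is a submersion. With $x_4=r\,|b(x,r^2)|^{1/2}$ we get
$P_i=(x_1,x_2,x_3^2\pm x_4^2)$. Hence our map is a fold map. It is tame
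because closed surfaces in $S^3$ are orientable.
\end{proof}

The following special case of Ando's relative $h$-principle
\cite[Theorem~2.1]{Ando} is now immediate.

\begin{proposition}\label{extend}
Let $W$ be a compact connected $4$-manifold and $f$ a submersion of a
neighborhood of $\partial W$ into $\R^3$. If some $3$-frame on $W$ equals
$df$ near $\partial W$, then some tame fold map $W\to\R^3$ equals $f$
near $\partial W$.
\end{proposition}

\begin{proof}
Take a chart $\R^4\subset\Int W$. By Theorem~\ref{Phillips}\,(i) there is
a submersion $g_0:W\setminus\{0\}\to\R^3$, equal to $f$ near
$\partial W$, with $dg_0$ homotopic to the given frame. On $\R^4$ that
frame is homotopic to the differential of a linear projection
$g_1:\R^4\to\R^3$. By Theorem~\ref{Phillips}\,(ii), $g_0$ and $g_1$ are
joined by a path of submersions on $\R^4\setminus\{0\}\cong X$.
Lemma~\ref{pleat}, with $\rho=-\log|x|$, connects $g_0$ outside the unit
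ball to $g_1$ near the origin.
\end{proof}

\section{Tame fold maps of non-orientable $4$-manifolds into $\R^3$}
\label{43}

Let $\Z_{w_1}$ denote the orientation local system of a $4$-manifold $M$.
The Whitney class $W_3(M)\in H^3(M;\Z_{w_1})$ is the obstruction to two
independent vector fields over the $3$-skeleton. It equals the twisted
Bockstein of $w_2(M)$ (see \cite[\S38]{St}). Thus it vanishes if and only
if $w_2(M)$ lifts to $H^2(M;\Z_{w_1})$.

\begin{theorem}[Sadykov--Saeki--Sakuma \cite{SSS}]\label{main}
A closed connected non-orientable $4$-manifold $M$ admits a tame fold map
into $\R^3$ if and only if $W_3(M)\in H^3(M;\Z_{w_1})$ and
$w_4(M)\in H^4(M;\Z_2)$ both vanish.
\end{theorem}

Identify $\R^4$ with the quaternions $\HH$. The space of independent
triples in $\HH$ is homotopy equivalent to $\SO_4$, through
$A\mapsto(Ai,Aj,Ak)$. Since $\SO_4$ is doubly covered by $S^3\times S^3$,
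this space is connected and has $\pi_1=\Z_2$, $\pi_2=0$ and
$\pi_3=\Z^2$. The class $(a,b)\in\pi_3$ is represented by
\begin{equation}\label{type}
q\longmapsto(q^aiq^b,\;q^ajq^b,\;q^akq^b),\qquad q\in S^3 .
\end{equation}
So an isolated singular point of a $3$-frame has a \emph{type} $(a,b)$ in
a given chart, and the first vector field of the frame has index $a+b$
there.

\begin{lemma}\label{index}
Let $W$ be a compact connected non-orientable $4$-manifold with a
$3$-frame defined off finitely many interior points. If the indices of
its first vector field sum to zero, then it agrees near $\partial W$ with
a $3$-frame defined on all of $W$.
\end{lemma}

\begin{proof}
Enclose the singular points in a coordinate ball. On its boundary the
frame has class $(a,-a)$ for some $a$. Refill the ball with two singular
points, of types $(a,0)$ and $(0,-a)$. Carrying the second around an
orientation-reversing loop gives a diffeomorphism of $W$ that is the
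identity near $\partial W$ and near the first point, and is
$q\mapsto\bar q$ in coordinates centered at the second. Push the frame
forward by it. For $e=i,j,k$ we have
$$\overline{\bar q^{\,a}e\,\bar q^{\,b}}=q^b(-e)\,q^a,$$
and $(-i,-j,-k)$ is joined to $(i,j,k)$ by a path of independent triples.
Hence conjugation turns type $(a,b)$ into type $(b,a)$. The two singular
points now have types $(a,0)$ and $(-a,0)$. So the new frame is
null-homotopic on the boundary of the ball, and extends over it.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{main}}]
For necessity we follow \cite{Sae1}. If $f:M\to\R^3$ is a tame fold map,
extend a unit normal field of $f|_{S(f)}$ to a map $n:M\to\R^3$. Then
$(\xi,t)\mapsto df(\xi)+tn$ is a fiberwise surjection
$TM\oplus\vep\to\R^3$. Its kernel is a plane bundle $\eta$ with
$w(\eta)=w(M)$. Therefore $w_4(M)=0$, and the twisted Euler class of
$\eta$ lifts $w_2(M)$, so that $W_3(M)=0$.

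Conversely, suppose that both classes vanish.

\emph{The surface.}
Since $H^2(M;\Z_{w_1})\cong H_2(M;\Z)$, the class $w_2(M)$ is dual modulo
$2$ to a closed oriented surface $S$ in $M$. We make $S$ embedded by
resolving double points. Since $w_4(M)=0$, the Euler characteristic
$\chi(M)$ is even. Adding to $S$ spheres or surfaces of genus two in
small balls, we arrange that
$$\chi(S)=\chi(M).$$
Identify a neighborhood of $S$ with its normal bundle $\pi:\nu\to S$. Let
$T$ be the unit disk bundle and $W=M\setminus\Int T$. As $S$ has
codimension two, $W$ is connected and non-orientable. As $S$ is
orientable, there is an immersion $\iota:S\times\R\to\R^3$, and
$$f:\nu\to\R^3,\qquad f(u)=\iota\bigl(\pi(u),|u|^2\bigr)$$
is a tame fold map with singular set $S$. By Proposition~\ref{extend}, it
suffices to choose $\iota$ so that the $3$-frame $df$ extends from
$\partial W$ to $W$.

\emph{Extension off finitely many points.}
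Since $\pi_2(\SO_4)=0$, the only obstruction to extending $df$ over the
$3$-skeleton is a class
$$o\in H^2(W,\partial W;\Z_2)=H^2(M,T;\Z_2).$$
On the boundary of a normal disk, $df$ is $(dx_1,dx_2,d|u|^2)$ followed
by a constant isomorphism, and so generates $\pi_1(\SO_4)$. Hence, for
every closed surface $\Sigma\subset M$ meeting $T$ in normal disks,
$$\langle w_2(M),\Sigma\rangle
=\langle o,\Sigma\cap W\rangle+\Sigma\cdot S\pmod 2 .$$
As $S$ is dual to $w_2(M)$, the image of $o$ in $H^2(M;\Z_2)$ is zero.
Thus $o=\delta\alpha$ for some $\alpha\in H^1(T;\Z_2)=H^1(S;\Z_2)$, where
$\delta$ is the coboundary. Represent $\alpha$ by a map
$A:S\to\R P^3=\SO_3$. By Theorem~\ref{Phillips}\,(i) we may replace
$\iota$ by an immersion whose differential is homotopic to $A\,d\iota$.
Up to homotopy this replaces $df$ by $A\,df$ on $\partial W$. Because
$\pi_1(\SO_3)\to\pi_1(\SO_4)$ is an isomorphism, it changes $o$ by
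$\delta\alpha$. Now $o=0$, and $df$ extends over $W$ minus finitely many
interior points.

\emph{The index count.}
After a rotation of $\R^3$, the first component $f_1$ of $f$ restricts
to a Morse function on $S$. The critical points of $f_1$ on $T$ are those
of $f_1|_S$. At each of them the Hessian of $f_1$ is that of $f_1|_S$
plus a nonzero multiple of $|u|^2$ on the normal plane. The two Hessian
determinants therefore have the same sign, and the indices of
$\mathrm{grad}\,f_1$ on $T$ sum to $\chi(S)$. The first vector field of
our frame continues $\mathrm{grad}\,f_1$ over $W$. By the
Poincar\'e--Hopf theorem, its indices on $W$ sum to $\chi(M)-\chi(S)=0$.
Lemma~\ref{index} now gives the required $3$-frame on $W$.
\end{proof}

\begin{remark}\label{short}
If Ando's theorem is granted, the move in Lemma~\ref{index} proves
sufficiency by itself. Since $W_3(M)=0$, there are two independent vector
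fields $u_1,u_2$ off one point. As $\pi_3(\SO_4/\SO_2)=\pi_3(\SO_4)$, this
point has a type $(a,b)$, given by the first two entries of \eqref{type}.
Here $a+b=\chi(M)$ is even, say $2c$. Split off a point of type $(0,b-c)$,
carry it around an orientation-reversing loop, and merge it back. The
type becomes $(c,c)$. Now $x\mapsto qxq$ is the product of the
reflections in $q^\perp$ and $1^\perp$, and $S^3$ contracts in $S^4$, so
the class $(1,1)$ vanishes in $\pi_3(\SO_5)$. Hence the triple formed by
$u_1$, $u_2$ and the unit section of $\vep$ extends over a ball around
the singular point. This gives three independent sections of
$TM\oplus\vep$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ando} Y.~Ando, \emph{Existence theorems of fold-maps},
Japan. J. Math. \textbf{30} (2004), 29--73; arXiv:math/0309141.

\bibitem{E1} Y.~Eliashberg, \emph{On singularities of folding type},
Math. USSR-Izv. \textbf{4} (1970), 1119--1134.

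\bibitem{E2} Y.~Eliashberg, \emph{Surgery of singularities of smooth
mappings}, Math. USSR-Izv. \textbf{6} (1972), 1302--1326.

\bibitem{EM1} Y.~Eliashberg and N.~Mishachev, \emph{Holonomic
approximation and Gromov's $h$-principle}, arXiv:math/0101196; see also
their \emph{Introduction to the $h$-principle}, Grad. Stud. Math.
\textbf{48}, Amer. Math. Soc., 2002.

\bibitem{EM2} Y.~Eliashberg and N.~Mishachev, \emph{Wrinkled embeddings},
Contemp. Math. \textbf{498} (2009), 207--232; arXiv:1108.1265.

\bibitem{G1} M.~Gromov, \emph{Stable mappings of foliations into
manifolds}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{33} (1969), 707--734.

\bibitem{G2} M.~Gromov, \emph{Partial differential relations},
Springer-Verlag, 1986.

\bibitem{HH} F.~Hirzebruch and H.~Hopf, \emph{Felder von
Fl\"achenelementen in $4$-dimensionalen Mannigfaltigkeiten},
Math. Ann. \textbf{136} (1958), 156--172.

\bibitem{Iw} K.~Iwakura, \emph{Gluing $\partial$-Morin maps on manifolds
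with boundary and its applications}, preprint, arXiv:2609.14403.

\bibitem{Ph} A.~Phillips, \emph{Submersions of open manifolds},
Topology \textbf{6} (1967), 171--206.

\bibitem{Po} V.~Po\'enaru, \emph{On regular homotopy in codimension $1$},
Ann. of Math. (2) \textbf{83} (1966), 257--265.

\bibitem{Sad} R.~Sadykov, \emph{Elimination of singularities of smooth
mappings of $4$-manifolds into $3$-manifolds}, Topology Appl.
\textbf{144} (2004), 173--199.

\bibitem{SSS} R.~Sadykov, O.~Saeki and K.~Sakuma, \emph{Obstructions to
the existence of fold maps}, J. London Math. Soc. (2) \textbf{81} (2010),
338--354; arXiv:1003.2754.

\bibitem{Sae1} O.~Saeki, \emph{Notes on the topology of folds},
J. Math. Soc. Japan \textbf{44} (1992), 551--566.

\bibitem{Sae2} O.~Saeki, \emph{Fold maps on $4$-manifolds},
Comment. Math. Helv. \textbf{78} (2003), 627--647.

\bibitem{St} N.~Steenrod, \emph{The topology of fibre bundles},
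Princeton Univ. Press, 1951.

\end{thebibliography}

\end{document}
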